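\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\L{\mathbb{L}}
\def\M{\mathbb{M}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}
\def\Yc{\mathcal{Y}}
\def\Zc{\mathcal{Z}}
\def\Ych{\widehat{\Yc}}
\def\ah{\widehat{a}}
\def\fh{\widehat{f}}
\def\Sp{\mathbb{S}_d^{\geq 0}}
\def\Om{\Omega}
\def\om{\omega}
\def\w{\mathsf{w}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\Tr{\operatorname{Tr}}

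\title{A short proof of the dynamic programming principle\\ for the control of nonlinear kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supremum, over a possibly non--dominated family of semi--martingale laws, of the solutions to a Lipschitz backward stochastic differential equation (BSDE) with Borel data. Possama\"i, Tan and Zhou proved that this value function is universally measurable and satisfies the dynamic programming principle. Their proof carries measurability with respect to the law through each step of a Picard iteration. We give a shorter proof of the same theorem, in which nothing has to be constructed measurably. We show that a candidate for the drift and for the solution is the right one exactly when countably many explicit expectations vanish. The candidate can then be treated as an additional control, and the same identities take care of conditioning and concatenation.
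\end{abstract}

\section{Introduction}

The measurable selection approach to the dynamic programming principle (DPP) needs a criterion which is measurable in the control, and which behaves well when controls are conditioned or concatenated. If the controls are laws $\P$ on a path space and the criterion is $\E^\P[\xi]$, both properties are elementary. This is the basis of the results of El Karoui, Huu Nguyen and Jeanblanc \cite{EHJ}, Nutz and van Handel \cite{NvH}, and El Karoui and Tan \cite{ET}. If the criterion is the solution of a BSDE under $\P$, they become the main difficulty, since each solution is only defined up to the null sets of its own law. Soner, Touzi and Zhang \cite{STZ} avoided the problem by assuming that the data are uniformly continuous in the path. Possama\"i, Tan and Zhou \cite[Theorem 2.1]{PTZ} then obtained the DPP for Borel data, and built on it their theory of second order BSDEs.

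\medskip\noindent
The proof in \cite{PTZ} constructs a version of the solution which is jointly measurable in time, path and law. The data are truncated, and the conditional expectations and quadratic covariations in each Picard step are chosen measurably in $\P$, using results of Neufeld and Nutz \cite{NN}. Two limits are then taken along subsequences which depend measurably on $\P$. An enlarged space is used to deal with degenerate volatilities, and the conditioning of BSDEs is a separate matter, for which \cite{PTZ} refers to \cite{CTT}. The argument has been adapted to random horizons \cite{LRTY} and to $\L^1$ data \cite{RTY}. The recent extension to jumps by Possama\"i, Rodrigues and Saplaouras \cite{PRS} also follows the law through the Picard iteration. We know of no proof which proceeds otherwise.

\medskip\noindent
Our contribution is a proof of this DPP which checks a solution instead of constructing it. To a candidate $\theta=(b,y,z)$ for the drift and for the solution, we attach explicit functionals $\Phi_r$ of the path, which depend neither on the law nor on the initial time. The candidate is correct if and only if, up to integrability,
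\[
\E^\P[\Phi_r\,|\,\Fc_r]=0\quad\text{for all rational $r$ after the initial time.}
\]
This is a Borel condition on $(\P,\theta)$, so that maximising over such pairs gives an upper semi--analytic function. The condition passes to conditional laws by the tower property, and it only involves the law up to the terminal time. Nothing more is needed. In particular, we use no measurable version of the characteristics, no truncation, no measurable choice of subsequences and no enlarged space. Apart from textbook stochastic calculus and measure theory, the only result we quote is the classical selection theorem.

\medskip\noindent
Several of the ideas have a history. Describing solutions by countably many martingale identities, in order to obtain measurability and stability under conditioning, is the method of Stroock and Varadhan \cite{SV} for forward equations; see also \cite{BKR}. Martingale problems for forward--backward equations were studied in \cite{MZZ,WZ}, and our identities are close in spirit to the transposition solutions of L\"u and Zhang \cite{LZ}. Under a fixed Wiener measure, a selection from a Borel set of BSDE solutions appears in \cite{W}. The last step of our proof is the usual selection argument, as in \cite{NvH,ET,PTZ}. What we believe to be new is the test of Lemma \ref{lem:test}, and its use with the drift and the solution as control variables. We only deal with the DPP, and do not revisit the applications given in \cite{PTZ}.

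\subsection*{Notations}
We fix $T>0$, $p>1$ and an integer $d\geq1$. We write $\Sp$ for the set of symmetric positive semi--definite $d\times d$ matrices, and $a\mapsto a^{1/2}$ for any fixed Borel map on $\Sp$ with $a^{1/2}(a^{1/2})^\top=a$. We agree that $\sup\emptyset=-\infty$, and that $\int_r^\tau$ vanishes when $\tau\leq r$.

\subsection{Probabilistic framework}

\subsubsection{Paths and semi--martingale laws}
Let $\Om$ be the space of continuous paths $\om:[0,T]\to\R^d$ with $\om_0=0$, let $X$ be the canonical process and $\F=(\Fc_t)_{t\in[0,T]}$ its raw filtration. Each $\Fc_r$ is generated by a countable algebra $\Ac_r$. Let $\M_1$ be the Polish space of probability measures on $\Om$, and $\F^\P_+=(\Fc^\P_{t+})_{t\in[0,T]}$ the usual augmentation of $\F$ under $\P\in\M_1$. By a monotone class argument, every $\F^\P_+$--predictable process is $du\otimes\P$--a.e.\ equal to an $\F$--predictable one. Stopping times are always $\F$--stopping times, and $\Fc^U_\tau$ is the universal completion of $\Fc_\tau$.

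Let $\ah$ be the $\F$--progressive, $\Sp$--valued density of the pathwise quadratic variation of $X$ (see \cite{K}), and put $\sigma:=\ah^{1/2}$. We denote by $\Pc^W_t$ the set of all $\P\in\M_1$ under which
\[
X_s=X_t+\int_t^s b^\P_u\,du+X^{c,\P}_s,\qquad \langle X^{c,\P}\rangle_s=\int_t^s\ah_u\,du,\qquad s\in[t,T],
\]
for a predictable process $b^\P$ and a continuous local martingale $X^{c,\P}$. The matrix $\ah$ may be degenerate, and no moment of $\ah$ or $b^\P$ is assumed to be finite.

\subsubsection{Conditional and concatenated laws}
Put $\Om^\om_t:=\{\om'\in\Om:\om'=\om\text{ on }[0,t]\}$. A \emph{kernel at} a stopping time $\tau$ is an $\Fc_\tau$--measurable map $\w\mapsto\Q_\w\in\M_1$ with $\Q_\w(\Om^\w_{\tau(\w)})=1$ for all $\w$. In particular $\tau=\tau(\w)$, $\Q_\w$--a.s. Every $\P$ has a regular conditional probability distribution (r.c.p.d.) $(\P_\w)$ given $\Fc_\tau$, which is a kernel at $\tau$ and is $\P$--a.s.\ unique \cite[Chapter 1]{SV}. Conversely, if $(\Q_\w)$ is a kernel at $\tau$, the law $\P\otimes_\tau\Q_\cdot:=\int\Q_\w\,\P(d\w)$ agrees with $\P$ on $\Fc_\tau$ and has $(\Q_\w)$ as an r.c.p.d.

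\subsubsection{Measurable selection}
We use the following two facts from \cite[Propositions 7.29, 7.47 and 7.50]{BS}, where $E$ and $F$ are Polish spaces.
\begin{itemize}
\item[(M1)] If $\phi:E\times\Om\to[0,\infty]$ is Borel, so is $(x,\P)\mapsto\E^\P[\phi(x,\cdot)]$.
\item[(M2)] Let $D\subset E\times F$ be analytic and $v:E\times F\to\R$ be Borel. Then $v^*(x):=\sup\{v(x,x'):(x,x')\in D\}$ is upper semi--analytic, hence universally measurable. For each $\eps>0$, there is a universally measurable map $\varphi$, defined on the projection of $D$ on $E$, such that $(x,\varphi(x))\in D$, and $v(x,\varphi(x))\geq v^*(x)-\eps$ whenever $v^*(x)<\infty$.
\end{itemize}

\subsection{Assumptions}
The data are a terminal condition $\xi:\Om\to\R$, a generator $f:[0,T]\times\Om\times\R\times\R^d\times\Sp\times\R^d\to\R$, and sets $\Pc(t,\om)\subset\Pc^W_t$. We write $\fh^\P_u(y,z):=f(u,X_{\cdot\wedge u},y,z,\ah_u,b^\P_u)$.

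\begin{Assumption}\label{ass}
The following holds for all $(t,\om)\in[0,T]\times\Om$ and all stopping times $\tau$ with values in $[t,T]$.
\begin{itemize}
\item[\rm(i)] $\xi$ and $f$ are Borel, and $f$ is Lipschitz in $(y,z)$ with a uniform constant $L$.
\item[\rm(ii)] $\sup_{\P\in\Pc(t,\om)}\E^\P\big[|\xi|^p+\int_t^T|\fh^\P_u(0,0)|^p\,du\big]<\infty$.
\item[\rm(iii)] $\Pc(t,\om)=\Pc(t,\om_{\cdot\wedge t})$, and $\P(\Om^\om_t)=1$ for $\P\in\Pc(t,\om)$. The set $[[\Pc]]:=\{(s,\om',\P):\P\in\Pc(s,\om')\}$ is analytic.
\item[\rm(iv)] If $\P\in\Pc(t,\om)$, its r.c.p.d.\ given $\Fc_\tau$ satisfies $\P_\w\in\Pc(\tau(\w),\w)$ for $\P$--a.e.\ $\w$.
\item[\rm(v)] If $\P\in\Pc(t,\om)$ and a kernel at $\tau$ satisfies $\Q_\w\in\Pc(\tau(\w),\w)$ for $\P$--a.e.\ $\w$, then $\P\otimes_\tau\Q_\cdot\in\Pc(t,\om)$.
\end{itemize}
\end{Assumption}

\noindent These are the hypotheses of \cite{PTZ}. Item (v) is written in the form in which it is applied there. It is printed there with ``for all $\w$'', and Remark \ref{rem:v} shows that our proof covers this version too.

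\section{The control problem and its dynamic programming principle}

Let $\P\in\Pc(t,\om)$, let $\tau$ be a stopping time with values in $[t,T]$, and let $\zeta\in\L^p(\Fc^\P_{\tau+},\P)$. We consider the BSDE
\begin{equation}\label{eq:bsde}
\Yc_s=\zeta-\int_s^\tau\fh^\P_u(\Yc_u,\sigma_u^\top\Zc_u)\,du-\int_s^\tau\Zc_u\cdot dX^{c,\P}_u-\int_s^\tau d\Mc_u,\quad s\in[t,T],\ \P\text{--a.s.}
\end{equation}
A solution consists, relative to $\F^\P_+$, of a c\`adl\`ag adapted process $\Yc$, a predictable process $\Zc$, and a c\`adl\`ag martingale $\Mc$ with $\Mc_t=0$ and $[\Mc,X^{c,\P}]=0$. We require that $\Zc$ and $d\Mc$ vanish after $\tau$, and that
\[
\|(\Yc,\Zc,\Mc)\|:=\bigg\|\sup_{t\leq s\leq T}|\Yc_s|+\Big(\int_t^T|\sigma_u^\top\Zc_u|^2du\Big)^{1/2}+[\Mc]_T^{1/2}\bigg\|_{\L^p(\P)}<\infty .
\]
There is exactly one solution (Lemma \ref{lem:bsde}). We denote its first component by $\Yc^\P(\tau,\zeta)$, and we set
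\[
\Ec^\P_{t,\tau}[\zeta]:=\E^\P\big[\Yc^\P_t(\tau,\zeta)\big],\qquad \Yc^\P:=\Yc^\P(T,\xi),\qquad V(t,\P):=\E^\P\big[\Yc^\P_t\big].
\]

\subsection{The value function and the main result}
The value function is
\[
\Ych_t(\om):=\sup_{\P\in\Pc(t,\om)}V(t,\P).
\]

\begin{Theorem}[{\cite[Theorem 2.1]{PTZ}}]\label{th:main}
Under Assumption \ref{ass}, we have $\Ych_t(\om)=\Ych_t(\om_{\cdot\wedge t})$, and the map $(t,\om)\mapsto\Ych_t(\om)$ is upper semi--analytic, hence universally measurable. For every $(t,\om)$ and every stopping time $\tau$ with values in $[t,T]$, the variable $\Ych_\tau$ is $\Fc^U_\tau$--measurable, belongs to $\L^p(\P)$ for all $\P\in\Pc(t,\om)$, and
\[
\Ych_t(\om)=\sup_{\P\in\Pc(t,\om)}\E^\P\Big[\Yc^\P_t\big(\tau,\Ych_\tau\big)\Big].
\]
\end{Theorem}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{The BSDE as a countable family of identities}

A \emph{candidate} is an $\F$--predictable process $\theta=(b,y,z)$ with values in $\R^d\times\R\times\R^d$. Given $\theta$ and terminal data $(\tau,\zeta)$, put
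\[
g_u:=f(u,X_{\cdot\wedge u},y_u,\sigma_u^\top z_u,\ah_u,b_u),\qquad R_r:=\zeta-\int_r^\tau g_u\,du,\qquad \kappa_{r,u}:=\exp\Big(-\int_r^u\Tr\ah_s\,ds\Big),
\]
and define $\Phi_r=(\Phi^1_r,\Phi^2_r,\Phi^3_r)$ by
\[
\Phi^1_r:=\int_r^\tau\kappa_{r,u}\,(dX_u-b_u\,du),\qquad
\Phi^2_r:=\int_r^\tau(R_u-y_u)\,du,\qquad
\Phi^3_r:=R_r\Phi^1_r-\int_r^\tau\kappa_{r,u}\,\ah_uz_u\,du .
\]
These formulas are used on the set where
\[
I_r:=\int_r^\tau\big(\Tr\ah_u+|b_u|+|y_u|+|\ah_uz_u|+|g_u|\big)\,du<\infty,
\]
and we set $R_r$ and $\Phi_r$ to zero elsewhere. On this set $\kappa_{r,\cdot}$ is absolutely continuous, so that the integral against $X$ is defined path by path, through integration by parts. Thus $\Phi_r$ involves no probability measure. The weight $\kappa$ only serves as a substitute for localisation.

\begin{Definition}
A candidate $\theta$ is a \emph{certificate} for $(t,\P,\tau,\zeta)$ if
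\begin{itemize}
\item[(C1)] $I_t<\infty$, $\P$--a.s., and $\int_t^\tau|g_u|\,du\in\L^p(\P)$;
\item[(C2)] $\Phi_r\in\L^1(\P)$ and $\E^\P[\1_A\Phi_r]=0$, for all rational $r\in[t,T]$ and all $A\in\Ac_r$.
\end{itemize}
\end{Definition}

\noindent Of course, the identities in (C2) then hold for all $A\in\Fc_r$.

\begin{Lemma}\label{lem:test}
Let $\P\in\Pc(t,\om)$ and let $(\Yc,\Zc,\Mc)$ solve \eqref{eq:bsde}. Then $\theta$ is a certificate for $(t,\P,\tau,\zeta)$ if and only if
\begin{equation}\label{eq:ident}
(b,y,\sigma^\top z)=(b^\P,\Yc,\sigma^\top\Zc),\quad du\otimes\P\text{--a.e.\ on }[t,\tau].
\end{equation}
In particular, certificates exist, and each of them satisfies $\Ec^\P_{t,\tau}[\zeta]=\E^\P[R_t]$.
\end{Lemma}

\begin{proof}
(i) By the Lipschitz property and the Cauchy--Schwarz inequality, \eqref{eq:ident} implies (C1). We may therefore assume (C1). Let $(Y,Z,M)$ solve \eqref{eq:bsde} with the given process $g$ in place of the generator (Lemma \ref{lem:bsde}(i)), that is,
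\begin{equation}\label{eq:frozen}
Y_s=\E^\P[R_s\,|\,\Fc^\P_{s+}],\qquad R_s=Y_s+\int_s^\tau Z_u\cdot dX^{c,\P}_u+\int_s^\tau dM_u .
\end{equation}
By uniqueness for this equation and for \eqref{eq:bsde}, condition \eqref{eq:ident} is equivalent to
\begin{equation}\label{eq:fixed}
b=b^\P,\qquad y=Y,\qquad \ah z=\ah Z,\qquad du\otimes\P\text{--a.e.\ on }[t,\tau].
\end{equation}
Here we used that $\ah x=0$ if and only if $\sigma^\top x=0$.

\smallskip
(ii) Fix $r\in[t,T]$, and write $U\sim U'$ when $U-U'$ is integrable and $\E^\P[U-U'|\Fc_r]=0$. The martingale $N:=\int_r^{\cdot\wedge\tau}\kappa_{r,u}\,dX^{c,\P}_u$ has moments of all orders, because $\int_r^T\kappa_{r,u}^2\Tr\ah_u\,du\leq1/2$. Since $N_T\sim0$ and $\int_r^\tau(R_u-Y_u)\,du\sim0$, we have
\begin{equation}\label{eq:12}
\Phi^1_r\sim\int_r^\tau\kappa_{r,u}(b^\P_u-b_u)\,du,\qquad \Phi^2_r\sim\int_r^\tau(Y_u-y_u)\,du .
\end{equation}
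If $b=b^\P$, then $\Phi^1_r=N_T$. By \eqref{eq:frozen}, the product rule and $[M,N]=0$, we have $R_rN_T\sim\int_r^\tau\kappa_{r,u}\ah_uZ_u\,du$. The local martingales involved are true martingales by the H\"older and Burkholder--Davis--Gundy inequalities. Hence, in this case,
\begin{equation}\label{eq:3}
\Phi^3_r\sim\int_r^\tau\kappa_{r,u}\,\ah_u(Z_u-z_u)\,du .
\end{equation}
It follows at once that \eqref{eq:fixed} implies (C2).

\smallskip
(iii) For the converse, let $h$ be $\F^\P_+$--progressive with $\int_t^T|h_u|\,du<\infty$ a.s., and suppose that $\int_r^Th_u\,du\sim0$ for every rational $r\in[t,T]$. We claim that $h=0$ a.e.\ on $[t,T]$. Indeed, fix a rational $q\in[t,T]$ and put $H:=\int_q^\cdot h_u\,du$. By continuity, $H_r$ is $\Fc_r$--measurable up to null sets, so that $H_r=\E^\P[H_T|\Fc_r]$ for all rational $r\in[q,T]$. Thus $H$ is a continuous martingale of finite variation, and it vanishes.

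Now assume (C2). The variable $\kappa_{t,r}\in(0,1]$ is $\Fc_r$--measurable, and $\kappa_{t,r}\kappa_{r,u}=\kappa_{t,u}$. By \eqref{eq:12}, the claim applies to $\1_{[t,\tau]}\kappa_{t,\cdot}(b^\P-b)$ and to $\1_{[t,\tau]}(Y-y)$. Once $b=b^\P$ is known, \eqref{eq:3} shows that it applies to $\1_{[t,\tau]}\kappa_{t,\cdot}\ah(Z-z)$. This proves \eqref{eq:fixed}.

\smallskip
Finally, an $\F$--predictable version of $(b^\P,\Yc_-,\Zc)$ satisfies \eqref{eq:ident}. For any certificate we have $\Yc=Y$, so that $\E^\P[\Yc_t]=\E^\P[R_t]$.
\end{proof}

\subsubsection{Measurability of the value function}

We first index the candidates by the Polish space $\N^\N$. The $\F$--predictable $\sigma$--field is generated by a countable algebra. Let $(h^n)_{n\in\N}$ enumerate the simple functions over this algebra with values in $\R^{2d+1}$ and rational coordinates. For $\alpha\in\N^\N$, put
\[
\theta^\alpha:=\lim_{k\to\infty}h^{\alpha_k}\ \text{ where this limit exists in $\R^{2d+1}$},\qquad\theta^\alpha:=0\ \text{ elsewhere.}
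\]
Each $\theta^\alpha$ is a candidate, and $(\alpha,u,\om)\mapsto\theta^\alpha_u(\om)$ is Borel. For every $\P$, the $h^n$ are dense among candidates for convergence in $du\otimes\P$--measure. Hence every candidate is $du\otimes\P$--a.e.\ equal to some $\theta^\alpha$.

\begin{Lemma}\label{lem:meas}
The function $\Ych$ is upper semi--analytic and never equals $+\infty$. For every $\eps>0$, there is a universally measurable map $Q^\eps$, defined on $\{(t,\om):\Pc(t,\om)\neq\emptyset\}$, such that
\[
Q^\eps(t,\om)\in\Pc(t,\om)\quad\text{and}\quad V(t,Q^\eps(t,\om))\geq\Ych_t(\om)-\eps .
\]
\end{Lemma}

\begin{proof}
Let $C$ be the set of all $(t,\P,\alpha)\in[0,T]\times\M_1\times\N^\N$ such that $\theta^\alpha$ is a certificate for $(t,\P,T,\xi)$. The quantities $I_r$, $\int_r^T|g_u|\,du$, $R_r$ and $\Phi_r$ built from $\theta^\alpha$ are Borel functions of $(r,\alpha,\om)$. Since (C1) and (C2) are countably many conditions, (M1) shows that $C$ is Borel. It also shows that the function $v(t,\P,\alpha)$, equal to $\E^\P[R_t]$ when $(t,\P,\alpha)\in C$ and $R_t$ is integrable, and to $0$ otherwise, is Borel. The set
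\[
D:=\big\{(t,\om,\P,\alpha):(t,\om,\P)\in[[\Pc]],\ (t,\P,\alpha)\in C\big\}
\]
is analytic. By Lemma \ref{lem:test}, it projects onto $[[\Pc]]$, and $v(t,\P,\alpha)=V(t,\P)$ on $D$. Hence
\[
\Ych_t(\om)=\sup\big\{v(t,\P,\alpha):(t,\om,\P,\alpha)\in D\big\}.
\]
This is less than $+\infty$ by Lemma \ref{lem:bsde}(ii) and Assumption \ref{ass}(ii). It remains to apply (M2), and to keep the $\P$--component of the selector.
\end{proof}

\subsubsection{Conditioning and concatenation of certificates}

Fix $(t,\om)$ and a stopping time $\tau$ with values in $[t,T]$. For $\P\in\Pc(t,\om)$, choose an $\Fc_\tau$--measurable version
\[
\zeta^\P:=\E^\P[\Yc^\P_\tau\,|\,\Fc_\tau]\in\L^p(\P).
\]

\begin{Lemma}\label{lem:cond}
Let $\P\in\Pc(t,\om)$ have r.c.p.d.\ $(\P_\w)$ given $\Fc_\tau$.
\begin{itemize}
\item[\rm(i)] $\zeta^\P(\w)=V(\tau(\w),\P_\w)$ for $\P$--a.e.\ $\w$.
\item[\rm(ii)] If $\P'\in\Pc(t,\om)$ agrees with $\P$ on $\Fc_\tau$, then $V(t,\P)=\Ec^{\P'}_{t,\tau}[\zeta^\P]$.
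\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $\theta$ be a certificate for $(t,\P,T,\xi)$. Condition (C1) and the integrability of the countably many $\Phi_r$ pass to almost every $\P_\w$. Let $r\in[t,T]$ be rational and $A\in\Ac_r$. For every $G\in\Fc_\tau$, we have $G\cap\{\tau\leq r\}\cap A\in\Fc_r$, so that $\E^\P[\1_{G\cap\{\tau\leq r\}}\1_A\Phi_r]=0$. This means that
\[
\E^{\P_\w}[\1_A\Phi_r]=0\quad\text{for $\P$--a.e.\ $\w$ such that }\tau(\w)\leq r .
\]
There are countably many pairs $(r,A)$. Hence the same $\theta$ is a certificate for $(\tau(\w),\P_\w,T,\xi)$, for $\P$--a.e.\ $\w$. By Assumption \ref{ass}(iv) and Lemma \ref{lem:test},
\[
V(\tau(\w),\P_\w)=\E^{\P_\w}[R_\tau]=\E^\P[R_\tau\,|\,\Fc_\tau](\w)\quad\text{for $\P$--a.e.\ }\w .
\]
The right--hand side is $\zeta^\P(\w)$, because $\Yc^\P_\tau=\E^\P[R_\tau|\Fc^\P_{\tau+}]$ by \eqref{eq:frozen}.

\smallskip
(ii) By uniqueness, $V(t,\P)=\Ec^\P_{t,\tau}[\Yc^\P_\tau]$. Let $\theta$ be a certificate for $(t,\P,\tau,\Yc^\P_\tau)$, with functionals $R$ and $\Phi$. Let $R'$ and $\Phi'$ be built from $\theta$ and the terminal data $(\tau,\zeta^\P)$. These functionals are affine in the terminal value, with $\Fc_\tau$--measurable coefficients. Therefore $R'_t$ and $\Phi'_r$ are $\Fc_\tau$--measurable versions of $\E^\P[R_t|\Fc_\tau]$ and $\E^\P[\Phi_r|\Fc_\tau]$. Moreover, $\Phi_r=\Phi'_r=0$ on $\{\tau\leq r\}$, and $A\cap\{\tau>r\}\in\Fc_\tau$ for $A\in\Ac_r$. Hence
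\[
\E^{\P'}[\1_A\Phi'_r]=\E^{\P}[\1_A\Phi'_r]=\E^{\P}[\1_A\Phi_r]=0 .
\]
Since (C1) only involves $\Fc_\tau$--measurable variables, $\theta$ is a certificate for $(t,\P',\tau,\zeta^\P)$. Lemma \ref{lem:test} now gives $\Ec^{\P'}_{t,\tau}[\zeta^\P]=\E^{\P'}[R'_t]=\E^\P[R_t]=V(t,\P)$.
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) The identity $\Ych_t(\om)=\Ych_t(\om_{\cdot\wedge t})$ follows from Assumption \ref{ass}(iii), and $\Ych$ is upper semi--analytic by Lemma \ref{lem:meas}. The map $\pi(\w):=(\tau(\w),\w_{\cdot\wedge\tau(\w)})$ is $\Fc_\tau$--measurable, so that $\Ych_\tau=\Ych\circ\pi$ is $\Fc^U_\tau$--measurable.

\smallskip
(ii) Fix $\P\in\Pc(t,\om)$ and $\eps>0$. By Assumption \ref{ass}(iv), the domain of $Q^\eps$ has full measure under $\P\circ\pi^{-1}$. It thus contains a Borel set $B$ of full measure on which $Q^\eps$ is Borel. Put $G:=\pi^{-1}(B)\in\Fc_\tau$, and define a kernel at $\tau$ by $\Q_\w:=Q^\eps(\pi(\w))$ on $G$ and $\Q_\w:=\delta_{\w_{\cdot\wedge\tau(\w)}}$ elsewhere. By Assumption \ref{ass}(v), the law $\P^\eps:=\P\otimes_\tau\Q_\cdot$ belongs to $\Pc(t,\om)$. It agrees with $\P$ on $\Fc_\tau$, and so on $\Fc^U_\tau$.

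Lemma \ref{lem:cond}(i) gives $\zeta^\P\leq\Ych_\tau$, $\P$--a.s. Applied to $\P^\eps$, whose r.c.p.d.\ is $(\Q_\w)$, it gives $\Ych_\tau\leq\zeta^{\P^\eps}+\eps$, $\P^\eps$--a.s. The latter event belongs to $\Fc^U_\tau$, whence
\[
\zeta^\P\leq\Ych_\tau\leq\zeta^{\P^\eps}+\eps,\quad\P\text{--a.s.}
\]
Both bounds are in $\L^p(\P)$, and so is $\Ych_\tau$. By Lemmas \ref{lem:cond}(ii) and \ref{lem:bsde}(iii),
\[
V(t,\P)=\Ec^\P_{t,\tau}[\zeta^\P]\leq\Ec^\P_{t,\tau}[\Ych_\tau]\leq\Ec^\P_{t,\tau}[\zeta^{\P^\eps}]+e^{LT}\eps=V(t,\P^\eps)+e^{LT}\eps\leq\Ych_t(\om)+e^{LT}\eps .
\]
We conclude by letting $\eps\downarrow0$ and taking the supremum over $\P\in\Pc(t,\om)$.
\end{proof}

\subsubsection{Comments on the concatenation assumption}

\begin{Remark}\label{rem:v}
Call (v$'$) the version of Assumption \ref{ass}(v) in which $\Q_\w\in\Pc(\tau(\w),\w)$ is required for all $\w$. If the sets $\Pc(t,\om)$ are non--empty, even only for $t=T$, then (v$'$) implies (v). Indeed, in this case $\Pc(T,\w)=\{\delta_\w\}$. Let $(\Q_\w)$ be as in (v). Since $[[\Pc]]$ is analytic, there is $G\in\Fc_\tau$ with $\P(G)=1$ on which $\Q_\w\in\Pc(\tau(\w),\w)$. Outside $G$, replace $\tau$ by $T$ and $\Q_\w$ by $\delta_\w$. This gives a stopping time and a kernel to which (v$'$) applies, and the concatenated law is unchanged.

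If empty sets are allowed, (v$'$) can be vacuous, and the DPP can then fail. Take $d=1$, $f=0$, $\xi=X_T$, and $\gamma^r_s:=(s-r)^+$ for $r\in(0,T]$. Let $\Pc(0,\om):=\{\delta_{\gamma^T}\}$, and $\Pc(t,\om):=\{\delta_{\gamma^r}:\gamma^r\in\Om^\om_t\}$ for $t>0$. Then (i)--(iv) hold. So does (v$'$), because a stopping time is either identically zero or everywhere positive, and in the second case no law is admissible along the path $\w_s=-s$. However, $\Ych_0=0$ while $\Ych_{T/2}(\gamma^T)=T/2$. The theorem therefore has to be read either with non--empty sets or with (v), and the proof above covers both readings.
\end{Remark}

\appendix
\section{BSDEs under a fixed law}

The results below are classical, see \cite{EH,EPQ,BPTZ}. We include the proofs so as to cover a degenerate $\ah$ directly on $\Om$.

\begin{Lemma}\label{lem:bsde}
Let $\P\in\Pc(t,\om)$, let $\tau$ be a stopping time with values in $[t,T]$, and let $\zeta,\zeta'\in\L^p(\Fc^\P_{\tau+},\P)$.
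\begin{itemize}
\item[\rm(i)] Let $g$ be progressive with $\int_t^\tau|g_u|\,du\in\L^p(\P)$. With $g$ in place of the generator, \eqref{eq:bsde} has a unique solution, and its norm is at most $c_p\big\||\zeta|+\int_t^\tau|g_u|\,du\big\|_{\L^p(\P)}$, where $c_p$ depends only on $p$.
\item[\rm(ii)] Equation \eqref{eq:bsde} has a unique solution, and its norm is at most $c\big\||\zeta|+\int_t^\tau|\fh^\P_u(0,0)|\,du\big\|_{\L^p(\P)}$, where $c$ depends only on $p$, $L$ and $T$.
\item[\rm(iii)] If $\zeta\leq\zeta'+\eps$, $\P$--a.s., for some constant $\eps\geq0$, then $\Ec^\P_{t,\tau}[\zeta]\leq\Ec^\P_{t,\tau}[\zeta']+e^{LT}\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $U_s:=\E^\P[\zeta-\int_t^\tau g_u\,du\,|\,\Fc^\P_{s+}]$. Since $X^{c,\P}$ is continuous, $U$ has a unique Kunita--Watanabe decomposition $U=U_t+\int_t^\cdot Z\cdot dX^{c,\P}+M$ with $[M,X^{c,\P}]=0$. The only possible solution is $(U+\int_t^{\cdot\wedge\tau}g_u\,du,Z,M)$. Since $d[U]=|\sigma^\top Z|^2du+d[M]$, the inequalities of Doob and Burkholder--Davis--Gundy give the estimate.

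\smallskip
(ii) Multiplying the generator by $\1_{[t,\tau]}$, we may take $T$ as the terminal time. On an interval of length $\delta$, consider the map which sends $(Y,Z,M)$ to the solution given by (i) for $g=\fh^\P(Y,\sigma^\top Z)$. By (i), it is Lipschitz with constant $c_pL(\delta+\sqrt\delta)$. Choose $\delta$ so that this is at most $1/2$, and apply the contraction principle backwards on finitely many intervals.

\smallskip
(iii) Let $(Y,Z,M)$ and $(Y',Z',M')$ be the two solutions. With $0/0:=0$, put
\[
\lambda:=\frac{\fh^\P(Y,\sigma^\top Z)-\fh^\P(Y',\sigma^\top Z)}{Y-Y'},\qquad
\eta:=\frac{\fh^\P(Y',\sigma^\top Z)-\fh^\P(Y',\sigma^\top Z')}{|\sigma^\top(Z-Z')|^2}\,(Z-Z').
\]
Then $|\lambda|\leq L$, $|\sigma^\top\eta|\leq L$, and the drift of $Y-Y'$ on $[t,\tau]$ is $\lambda(Y-Y')+\eta\cdot\ah(Z-Z')$. Let $\Gamma$ solve $d\Gamma=-\Gamma(\lambda\,du+\eta\cdot dX^{c,\P})$ with $\Gamma_t=1$. It is positive, its supremum has moments of all orders, and $\E^\P[\Gamma_\tau]\leq e^{LT}$. By It\^o's formula, $\Gamma(Y-Y')$ is a local martingale on $[t,\tau]$, and its supremum is integrable by H\"older's inequality. Hence $\E^\P[Y_t-Y'_t]=\E^\P[\Gamma_\tau(\zeta-\zeta')]\leq e^{LT}\eps$.
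\end{proof}

\end{document}
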